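\documentclass[10pt,oneside]{amsart}
\usepackage{geometry,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\def\CC{{\mathbb C}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\PP{{\mathbb P}}
\def\HHH{{\mathcal H}}
\def\OO{{\mathcal O}}
\def\mm{{\mathfrak m}}
\def\Es{{\mathrm E}}
\def\iEs{\overline{\mathrm E}}
\def\Hilb{\mathrm{Hilb}}
\def\conv{\mathrm{conv}}
\def\ord{\operatorname{ord}}
\def\vol{\mathrm{vol}}
\def\inte{\mathrm{int}}
\def\Pic{\mathrm{Pic}}

\title{Reciprocity and Cohen--Macaulayness in graded Ehrhart theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Reiner and Rhoades attached to a lattice polytope a $q$-Ehrhart series and a harmonic algebra. They made an enumerative conjecture about the first and an algebraic conjecture about the second. We prove that for every polygon these conjectures are equivalent: the series is rational and obeys $q$-reciprocity if and only if the algebra is finitely generated and Cohen--Macaulay. We also give a rationality criterion for triangles, and a lattice $3$-polytope whose harmonic algebra is finitely generated but not Cohen--Macaulay.
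\end{abstract}

\maketitle

\section{Introduction}

The Ehrhart series of a lattice polytope $P$ is a rational function, and inverting its variable produces the series counting interior points. Both facts reflect the structure of the semigroup ring of $P$, which is finitely generated and Cohen--Macaulay. Reiner and Rhoades \cite{RR} proposed a $q$-analogue of this picture. Our aim is to show that, in dimension two, its enumerative half forces its algebraic half.

\subsection{Two conjectures}

For a finite set $Z\subset\ZZ^n$, let $V_Z\subset\RR[y_1,\ldots,y_n]$ be its \emph{harmonic space}. This is the common kernel of the operators $g(\partial/\partial y)$, where $g$ runs over the top-degree forms of the polynomials vanishing on $Z$. It is graded, of dimension $\#Z$. For a rational polytope $P\subset\RR^n$, the \emph{harmonic algebra} and its \emph{interior ideal} are
\[
\HHH_P=\bigoplus_{m\ge0}y_0^m\,V_{\ZZ^n\cap mP},\qquad
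\overline\HHH_P=\bigoplus_{m\ge1}y_0^m\,V_{\ZZ^n\cap \inte(mP)}.
\]
Their Hilbert series are the \emph{$q$-Ehrhart series} $\Es_P(t,q)$ and $\iEs_P(t,q)$, where $t$ records $m$ and $q$ records the degree in $y_1,\ldots,y_n$. Two conjectures on lattice polytopes are made in \cite{RR}.

\medskip\noindent
{\bf Enumerative Conjecture} \cite[Conj.~1.1]{RR}. {\it Both series are rational, with integer numerators over a denominator $\prod_i(1-t^{b_i}q^{a_i})$, and}
\begin{equation}\label{eq:recip}
q^{\dim P}\,\iEs_P(t,q)=(-1)^{\dim P+1}\,\Es_P(t^{-1},q^{-1}).
\end{equation}

\noindent
{\bf Algebraic Conjecture} \cite[Conj.~5.5]{RR}. {\it The algebra $\HHH_P$ is finitely generated and Cohen--Macaulay, and its canonical module is a shift of $\overline\HHH_P$.}

\medskip
The first conjecture also has a positivity clause for simplices. It applies only when the denominator has exactly $\dim P+1$ factors, and one may always add a factor, so we leave it aside.

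Both conjectures hold for antiblocking and order polytopes \cite{RR}, for unimodular zonotopes \cite{CP}, and for type $A$ alcoved polytopes \cite{KMT}; see also \cite{LM} on hypersimplices. Cavey \cite{Cavey} related $\HHH_P$ to the blowup of a toric variety at a general point. Using work of Gonz\'alez and Karu \cite{GK}, he found a triangle for which $\HHH_P$ is not finitely generated. His argument does not decide the Enumerative Conjecture for that triangle. Most recently, Miyashita \cite{Miy} proved that if $\HHH_P$ is finitely generated and Cohen--Macaulay, then all the remaining assertions of both conjectures follow.

\subsection{A converse for polygons}

Our main result reverses Miyashita's implication in dimension two. It makes no finiteness assumption on $\HHH_P$.

\begin{thm}\label{thm:main}
For a polygon $P\subset\RR^2$ with rational vertices, the following are equivalent.
\begin{itemize}
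\item[(a)] The series $\Es_P(t,q)$ and $\iEs_P(t,q)$ are rational functions satisfying \eqref{eq:recip}.
\item[(b)] The algebra $\HHH_P$ is finitely generated and Cohen--Macaulay.
\end{itemize}
In particular, a lattice polygon satisfies the Enumerative Conjecture if and only if it satisfies the Algebraic Conjecture.
\end{thm}

This is in the spirit of Stanley's theorem \cite{Sta} that the Hilbert series of a Cohen--Macaulay domain detects whether it is Gorenstein. Here the series detect Cohen--Macaulayness itself, and even finite generation. The reason is that the failures of these properties cannot cancel one another in \eqref{eq:recip}. Obstructions to finite generation all enter with the same sign, by semicontinuity. Once they are gone, the two remaining obstructions, both local cohomology modules, live in opposite half-planes of degrees.

\subsection{Triangles}

Let $\mu(P)$ be the supremum of $\ord(f)/m$, over $m\geq1$ and nonzero Laurent polynomials $f$ supported on $mP$. Here $\ord$ is the order of vanishing at $(1,1)$. If $\vol(P)$ is the normalized area, then $\mu(P)^2\ge\vol(P)$. For a triangle, strict inequality means that the blown-up toric surface has a \emph{negative curve} in the sense of \cite{CK}.

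\begin{thm}\label{thm:triangle}
Let $P$ be a lattice triangle. If $\mu(P)^2>\vol(P)$, then $\Es_P(t,q)$ and $\iEs_P(t,q)$ are rational. Conversely, if $\Es_P(t,q)$ is rational and $\vol(P)$ is not a perfect square, then $\mu(P)^2>\vol(P)$.
\end{thm}

The lattice triangles given by \cite[Thm.~1.2]{GK}, including Cavey's, have negative curves, and their harmonic algebras are not finitely generated. By the two theorems, all of them have rational series and all of them violate \eqref{eq:recip}. Section~\ref{sec:17} works out a small example by hand.

\subsection{Finite generation is not enough}

Our last result shows that Cohen--Macaulayness cannot be dropped from Theorem~\ref{thm:main}(b). It also shows that this part of the Algebraic Conjecture can fail when finite generation holds.

\begin{thm}\label{thm:pyramid}
Let $Q$ be the hexagon with vertices $\frac13(4,2)$, $\frac13(2,4)$, $\frac13(0,4)$, $\frac13(0,2)$, $\frac13(2,0)$, $\frac13(4,0)$. Let $P\subset\RR^3$ be the lattice pyramid with base $3Q\times\{0\}$ and apex $(3,3,3)$. Then $\HHH_Q$ and $\HHH_P$ are finitely generated but not Cohen--Macaulay. There are lattice polytopes with this property in every dimension at least $3$.
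\end{thm}

Section~\ref{sec:background} collects background on Rees algebras and surfaces. Section~\ref{sec:series} extracts numerical identities from a rational series in two variables. Section~\ref{sec:fg} uses them to prove finite generation, and Section~\ref{sec:CM} completes the proof of Theorem~\ref{thm:main}. Sections~\ref{sec:triangles} and~\ref{sec:pyramid} prove Theorems~\ref{thm:triangle} and~\ref{thm:pyramid}, and the latter ends with the questions that we could not settle.

\section{Background}\label{sec:background}

We extend scalars to $\CC$. This does not affect Hilbert series, finite generation or Cohen--Macaulayness. We will often use Noether's finiteness theorem in the following form: a subalgebra of a Laurent polynomial ring that is integral over a finitely generated subalgebra is finite over it.

\subsection{Orders of vanishing}

For a Laurent polynomial $f(x_1,\ldots,x_n)$, let $\ord f$ be its order of vanishing at $e=(1,\ldots,1)$. The space $V_Z$ is spanned by the lowest-degree forms of the series $f(1+y_1,\ldots,1+y_n)$, for $f$ supported on $Z$ \cite[Prop.~3.1]{Cavey}.

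Let $P\subset\RR^2$ be a rational polygon. For $d\in\ZZ$, put
\begin{align*}
R_{m,d}&=\{f:\ f\text{ is supported on }mP,\ \ord f\ge d\}&&(m\ge0),\\
\Omega_{m,d}&=\{f:\ f\text{ is supported on }\inte(mP),\ \ord f\ge d-1\}&&(m\ge1),
\end{align*}
and let both spaces be zero for other $m$. Then $R=\bigoplus R_{m,d}$ is a $\ZZ^2$-graded domain, and $\Omega=\bigoplus\Omega_{m,d}$ is an $R$-module. Let $\pi$ be the constant $1$ placed in degree $(0,-1)$. Taking lowest-degree forms gives
\[
R/\pi R\cong\HHH_P,\qquad \Omega/\pi\Omega\cong\overline\HHH_P(0,-1).
\]
Write $z^L=t^mq^d$ for $L=(m,d)$. The Hilbert series of $R$ and $\Omega$ are $F=\Es_P/(1-q^{-1})$ and $\overline F=q\,\iEs_P/(1-q^{-1})$, expanded in powers of $q^{-1}$. Hence \eqref{eq:recip} is equivalent to
\begin{equation}\label{eq:recipF}
F(z^{-1})=\overline F(z).
\end{equation}

\begin{thm}[{\cite[Thm.~3.1, Cor.~3.2]{Miy}}]\label{thm:Miy}
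If $\HHH_P$ is finitely generated, then $R$ is a finitely generated normal domain of dimension $4$, with graded canonical module $\Omega$. If $\HHH_P$ is also Cohen--Macaulay, then its canonical module is $\overline\HHH_P(0,-2)$, and both series are rational and satisfy \eqref{eq:recip}.
\end{thm}

For lattice polygons, the description of the canonical module of $R$ is also a case of \cite[Thm.~1.2]{HK}.

\subsection{The blowup and its Zariski decompositions}

Now let $P$ be a lattice polygon, with toric surface $X_P$. Let $Y$ be the blowup at $e$ of a toric resolution of $X_P$. Write $E$ for the exceptional curve over $e$, write $H$ for the pullback of the ample divisor given by $P$, and put $K=K_Y$. We identify $L=(m,d)$ with the line bundle $mH-dE$, and call $d/m$ its \emph{slope}. As in \cite{Cavey},
\[
R_L=H^0(Y,L),\qquad \Omega_L=H^0(Y,K+L).
\]
The surface $Y$ is rational, so $H^1(\OO_Y)=0$ and $\chi(\OO_Y)=1$. The class $H-sE$ is big exactly when $s<\mu:=\mu(P)$.

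We use the Kawamata--Viehweg vanishing theorem and the following standard facts \cite{Laz,Zar}.
\begin{itemize}
\item[(S1)] Let $D$ be nef and big. Its \emph{null curves}, those with $D\cdot C=0$, are finite in number and have a negative definite intersection matrix. If $M$ has positive degree on each of them, then $nD+M$ is ample for $n\gg0$.
\item[(S2)] A nef divisor of Iitaka dimension $1$ on a surface is semiample.
\item[(S3)] If $D,D'$ are semiample, then $\bigoplus_{a,b\ge0}H^0(aD+bD')$ is finitely generated.
\end{itemize}

For $0\le s\le\mu$, let $H-sE=D_s+N_s$ be the Zariski decomposition, with $D_s$ the nef part.

\begin{lemma}\label{lem:zariski}
\begin{itemize}
\item[(i)] The function $s\mapsto N_s$ is continuous and piecewise affine on $[0,\mu]$. It has finitely many breakpoints, and those in $[0,\mu)$ are rational. It vanishes for small $s$, and $E$ is never a component of $N_s$.
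\item[(ii)] If $s<s'$, then $N_s\le (s/s')N_{s'}$.
\item[(iii)] If $0<s<\mu$, then $D_s\cdot E>0$.
\end{itemize}
\end{lemma}

\begin{proof}
The class $H-sE$ is nef for small $s$, and the rest of (i) is \cite[Props.~2.1, 2.2]{KLM}. For (ii), note that $H-sE-(s/s')N_{s'}=(1-s/s')H+(s/s')D_{s'}$ is nef, and use the minimality of $N_s$. If (iii) failed, the nonzero effective divisor $M=sE+N_s=H-D_s$ would be orthogonal to the nef and big class $D_s$. Then $M^2=H\cdot M\ge0$, contradicting the Hodge index theorem.
\end{proof}

\subsection{Line bundles on negative definite curves}

The use of Picard groups of nonreduced curves below follows Cutkosky and Srinivas \cite{CS}.

Let $S\subset Y$ be a union of curves with negative definite intersection matrix. Call an effective divisor $W$ supported on $S$ \emph{thick} if $-W\cdot C>\max(0,K\cdot C)$ for every component $C$ of $S$. Thick divisors exist, have support equal to $S$, and can be taken arbitrarily large. For a line bundle $M$ of degree zero on all components of $S$, put
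\[
\beta_S(M)=h^1(W,M)\qquad\text{for $W$ thick}.
\]
If $S$ is empty, put $\beta_S=0$.

\begin{lemma}\label{lem:beta}
Let $W$ be thick, and let $\Gamma$ be a group of line bundles of degree zero on all components of $S$.
\begin{itemize}
\item[(i)] We have $h^1(W',M)=h^1(W,M)$ for $M\in\Gamma$ and every $W'\ge W$ supported on $S$. So $\beta_S$ is well defined.
\item[(ii)] The function $\beta_S$ is bounded on $\Gamma$. Its minimum on $\Gamma$ is attained on every subsemigroup that generates $\Gamma$ as a group.
\item[(iii)] If this minimum equals $\beta_S(\OO)$, then $\Gamma$ has finite image in $\Pic(W)$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), it suffices to show $H^1(A,M-W)=0$ for all effective $A$ supported on $S$. If $A\neq0$, some component $C$ of $A$ has $A\cdot C<0$. The kernel of restriction from $A$ to $A-C$ is $\OO_C(M-W-A+C)$. Its degree exceeds $(K+C)\cdot C=2p_a(C)-2$, so it has no $H^1$. Now use induction on $A$.

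The line bundles of degree zero on all components of $W$ form the algebraic group $\Pic^0(W)$ \cite[\S9.2]{BLR}. On it, $h^0$ and $h^1$ are upper semicontinuous with constant difference. Let $G$ be the Zariski closure of the image of $\Gamma$. A closed subsemigroup of an algebraic group is a subgroup, so any subsemigroup generating $\Gamma$ is dense in $G$. It therefore meets the open set where $h^1$ is smallest. This proves (ii).

In (iii), $h^0$ is constant near the identity of $G$. Take a universal line bundle over an \'etale neighborhood of the identity. By Grauert's theorem, the section $1$ of $\OO_W$ extends to a section of it. This section has no zeros on nearby fibers. So every point of $G$ near the identity is the trivial bundle, and $G$ is finite.
\end{proof}

\section{Rational series in two variables}\label{sec:series}

\subsection{Denominators}

We first check that the shape of the denominator in the Enumerative Conjecture is automatic.

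\begin{lemma}\label{lem:denominator}
If $\Es_P$ or $\iEs_P$ is rational, then it is an element of $\ZZ[t,q]$ divided by a product of factors $1-t^bq^a$ with $b>0$ and $a\ge0$.
\end{lemma}

\begin{proof}
The series lies in $\ZZ[q][[t]]$, and $\ZZ[q]$ is factorial. By Fatou's lemma, the series is $A/B$ with $A,B\in\ZZ[t,q]$ coprime and $B(0,q)=1$. For $|q|=1$ the coefficient of $t^m$ is at most $\#(\ZZ^n\cap mP)$ in absolute value. So for all but finitely many such $q$, the polynomial $B(t,q)$ has no root with $|t|<1$. By Jensen's formula, $B$ has Mahler measure $1$.

A theorem of Boyd and Smyth \cite{Boyd,Smyth} says that an integer polynomial of measure $1$ is, up to sign and a monomial factor, a product of cyclotomic polynomials in Laurent monomials $t^bq^a$. Since $B$ is a polynomial with $B(0,q)=1$, we may take all $b>0$ and $a\ge0$.
\end{proof}

\subsection{Two expansions of one function}

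Let $v_0,\ldots,v_\nu\in\ZZ^2$, with $\nu\ge1$, satisfy $\det(v_i,v_j)>0$ for $i<j$. Put $v_{\nu+1}=-v_0$. By \emph{sector $i$} we mean the open cone spanned by $v_i$ and $v_{i+1}$. Consider a rational function
\begin{equation}\label{eq:Fform}
F(z)=\frac{A(z)}{\prod_{i=0}^\nu(1-z^{v_i})^k},
\end{equation}
with $A$ a Laurent polynomial. Let $\sum h^+(L)z^L$ be its expansion in the monomials $z^{v_i}$, and $\sum h^-(L)z^L$ its expansion in the monomials $z^{-v_i}$. The next lemma compares them by reversing one geometric series at a time. This device is familiar from wall-crossing for vector partition functions; see \cite{DPV}.

\begin{lemma}\label{lem:walls}
For $M$ sufficiently divisible, put $\Lambda=M\ZZ^2$ and $u_i=Mv_i$. There are polynomials $G_{-1}=0,\,G_0,\ldots,G_{\nu-1},\,G_\nu=0$ on $\Lambda$, and one-variable polynomials $p_i,\bar p_i$ for $0\le i\le\nu$, with the following properties.
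\begin{itemize}
\item[(i)] If $L\in\Lambda$ lies in sector $i$, then $h^+(nL)=G_i(nL)$ and $h^-(-nL)=G_i(-nL)$ for $n\gg0$.
\item[(ii)] For $n\gg0$ we have $h^+(nu_i)=p_i(n)$ and $h^-(-nu_i)=\bar p_i(n)$. For all $n$,
\begin{equation}\label{eq:wall}
p_i(n)+\bar p_i(-n)=G_{i-1}(nu_i)+G_i(nu_i).
\end{equation}
\item[(iii)] We have $h^+(0)-h^-(0)=\sum_{i=0}^\nu\big(p_i(0)-G_{i-1}(0)\big)$.
\end{itemize}
\end{lemma}

\begin{proof}
We identify functions on $\ZZ^2$ with formal series. Let $T_i^\pm$ be the expansion of $(1-z^{v_i})^{-k}$ in $z^{\pm v_i}$, and let $\lambda_i=\det(v_i,\,\cdot\,)$. The form $\lambda_i$ is positive on $-v_0,\ldots,-v_{i-1},v_{i+1},\ldots,v_\nu$. So the series
\[
\phi_i=A\cdot T_0^-\cdots T_{i-1}^-\,(T_i^+-T_i^-)\,T_{i+1}^+\cdots T_\nu^+
\]
is well defined, and it vanishes where $\lambda_i\ll0$. Telescoping gives $h^+-h^-=\sum_i\phi_i$.

The polynomial $(1-z^{v_i})^k$ annihilates $\phi_i$. Hence $\psi_i(n):=\phi_i(nu_i)$ is a polynomial function of $n\in\ZZ$. Multiplying $\phi_i$ by $\prod_{j\ne i}(1-z^{v_j})^k$ gives a series supported where $\lambda_i$ is bounded. The common zeros of these two polynomials are finitely many torsion points of $(\CC^\times)^2$. So the ideal they generate contains powers of $1-t^M$ and $1-q^M$. It follows that, on the part of $\Lambda$ where $\lambda_i\gg0$, the function $\phi_i$ agrees with a polynomial $\gamma_i$. Put $G_i=\gamma_0+\cdots+\gamma_i$.

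For $L$ in sector $i$, we have $\lambda_j(L)>0$ when $j\le i$ and $\lambda_j(L)<0$ when $j>i$. Thus for $n\gg0$,
\[
(h^+-h^-)(nL)=G_i(nL),\qquad (h^+-h^-)(-nL)=(G_\nu-G_i)(-nL).
\]
Now $h^\pm$ is supported in a translate of $\pm\mathrm{cone}(v_0,v_\nu)$. Taking $i=\nu$ shows $G_\nu=0$, and (i) follows. The same computation at $\pm nu_i$ gives
\[
p_i(n)=G_{i-1}(nu_i)+\psi_i(n),\qquad \bar p_i(n)=G_i(-nu_i)-\psi_i(-n).
\]
This proves (ii). Finally, $h^+(0)-h^-(0)=\sum_i\psi_i(0)$, which is (iii).
\end{proof}

Let $P$ be a lattice polygon with $\Es_P$ rational. By Lemma~\ref{lem:denominator}, the Hilbert series of $R$ has the form \eqref{eq:Fform}, and $h^+(L)=h^0(Y,L)$. Enlarging the denominator, we may assume that $v_0$ is a positive multiple of $E=(0,-1)$, and that $v_1,\ldots,v_\nu$ have slopes $0=s_1<s_2<\cdots<s_\nu$. We may also assume that these slopes include all breakpoints of $N_s$ in $[0,\mu)$.

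\begin{cor}\label{cor:mu}
In this situation $\mu=s_r$ for some $r\geq2$. In particular, $\mu$ is rational.
\end{cor}

\begin{proof}
Otherwise some sector $i$ contains classes of slope above $\mu$ and classes of slope below $\mu$. The first kind have no effective multiples, so $G_i=0$. The second kind are big, so $G_i\ne0$.
\end{proof}

\section{Reciprocity forces finite generation}\label{sec:fg}

This section proves the harder half of Theorem~\ref{thm:main}.

\begin{prop}\label{prop:fg}
If a rational polygon $P$ satisfies Theorem~\ref{thm:main}{\rm(a)}, then $R$ and $\HHH_P$ are finitely generated.
\end{prop}

We have $\Es_{kP}(t^k,q)=\frac1k\sum_{\zeta^k=1}\Es_P(\zeta t,q)$, and likewise for $\iEs_{kP}$. So (a) passes from $P$ to $kP$. Moreover $R$ is integral over the corresponding ring for $kP$. We may therefore assume that $P$ is a lattice polygon.

We keep the notation of Corollary~\ref{cor:mu}. By \eqref{eq:recipF},
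\[
h^+(L)=h^0(L),\qquad h^-(-L)=h^0(K+L).
\]

\subsection{The polynomials on the sectors}

Let $1\le i\le r-1$. The support $S_i$ of $N_s$ is constant for $s_i<s\le s_{i+1}$, by Lemma~\ref{lem:zariski}. Moreover $\emptyset=S_1\subseteq\cdots\subseteq S_{r-1}$. Fix thick divisors $W_1\le\cdots\le W_{r-1}$ on these curves, and write $\beta_i=\beta_{S_i}$.

On the closure of sector $i$, the negative part of $L$ is a rational linear function of $L$. Take $M$ so divisible that all these linear functions are integral on $\Lambda$. Subtracting the $i$th one from $L$ gives a homomorphism $\Phi_i:\Lambda\to\Pic(Y)$. Its values have degree zero on the components of $S_i$, and on the closed sector $\Phi_i(L)$ is the nef part of $L$. Put
\[
g_i=\min_{L\in\Lambda}\beta_i(\Phi_i(L)),\qquad\text{so that } g_1=0.
\]

Let $L\in\Lambda$ have slope in $(s_i,s_{i+1}]$, and write $L=D+N$ with $D=\Phi_i(L)$. For $n\gg0$ we have $nN\ge W_i$. Consider the sequence
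\[
0\to\OO(K+nD)\to\OO(K+nL)\to\omega_{nN}\otimes\OO(nD)\to0.
\]
Its first connecting map is Serre dual to the restriction map $\rho_n:H^1(Y,-nD)\to H^1(nN,-nD)$. Since $h^0(K+nD)=\chi(-nD)+h^1(-nD)-h^0(-nD)$, we obtain
\begin{equation}\label{eq:adjoint}
h^0(K+nL)=\chi(-nD)+\beta_i(-nD)+\dim\ker\rho_n-h^0(-nD)\qquad(n\gg0).
\end{equation}
If the slope of $L$ is less than $\mu$, then $D$ is nef and big, and the last two terms vanish.

\begin{lemma}\label{lem:sector}
For $1\le i\le r-1$ and $L\in\Lambda$, we have $G_i(L)=\chi(\Phi_i(L))+g_i$.
\end{lemma}

\begin{proof}
Let $L$ lie in sector $i$, and put $D=\Phi_i(L)$. By \eqref{eq:adjoint}, the polynomial $G_i(-nL)-\chi(-nD)$ equals $\beta_i(-nD)$ for $n\gg0$. It is therefore bounded, so it is the constant $c=G_i(0)-1$. Thus $G_i-\chi\circ\Phi_i$ equals $c$ throughout the sector, and hence everywhere.

The bundles $-nD$ with $n\gg0$ form a semigroup generating $\ZZ D$. By Lemma~\ref{lem:beta}(ii), $c=\min_{n\in\ZZ}\beta_i(nD)$. Hence $g_i\le c\le\beta_i(\Phi_i(L))$ for every $L$ in the sector. These $L$ form a semigroup generating $\Lambda$, so a second use of Lemma~\ref{lem:beta}(ii) gives $c=g_i$.
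\end{proof}

\subsection{The interior rays}

For $1\le i\le r$, let $D^{(i)}$ be the nef part of $u_i$. When $2\le i\le r-1$, it equals both $\Phi_{i-1}(u_i)$ and $\Phi_i(u_i)$.

\begin{lemma}\label{lem:interior}
Let $2\le i\le r-1$. Then $p_i(0)=1+g_i$, and $\beta_{i-1}(-nD^{(i)})=g_{i-1}$ for $n\gg0$.
\end{lemma}

\begin{proof}
Put $D=D^{(i)}$. By \eqref{eq:adjoint}, $\bar p_i(n)=\chi(-nD)+\beta_{i-1}(-nD)$ for $n\gg0$. As before, the last term is eventually a constant $c$, and $c\ge g_{i-1}$ by definition. Substituting this and Lemma~\ref{lem:sector} into \eqref{eq:wall} gives
\[
p_i(n)=\chi(nD)+g_i-(c-g_{i-1}).
\]
On the other hand, $H^2(nD)=H^2(nD-W_i)=0$ for $n\gg0$. So $H^1(Y,nD)$ surjects onto $H^1(W_i,nD)$, and
\[
p_i(n)=h^0(nD)\ge\chi(nD)+\beta_i(nD)\ge\chi(nD)+g_i.
\]
Comparing the two displays gives $c=g_{i-1}$ and $p_i(n)=\chi(nD)+g_i$.
\end{proof}

\subsection{The boundary ray}

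\begin{lemma}\label{lem:boundary}
The divisor $D^{(r)}$ is semiample, and $\beta_{r-1}(\OO)=g_{r-1}$.
\end{lemma}

\begin{proof}
We evaluate Lemma~\ref{lem:walls}(iii). Its left side is $h^0(\OO)-h^0(K)=1$. On the right, the term $i=0$ is $1$, since $h^0(nE)=1$. The term $i=1$ is zero, since $p_1$ and $G_0$ both come from the Ehrhart polynomial of $P$. The terms with $i>r$ vanish. By Lemmas~\ref{lem:sector} and~\ref{lem:interior}, what remains is
\[
0=\sum_{i=2}^{r-1}(g_i-g_{i-1})+p_r(0)-1-g_{r-1}=p_r(0)-1.
\]
Put $D=D^{(r)}$. It is nef and not big, so $h^0(nD)=p_r(n)=an+1$ for $n\gg0$, with $a\ge0$.

Since $G_r=0$, equation \eqref{eq:wall} gives $\bar p_r(n)=\chi(-nD)+g_{r-1}+an-1$. Comparing with \eqref{eq:adjoint}, we find
\begin{equation}\label{eq:last}
\big(\beta_{r-1}(-nD)-g_{r-1}\big)+\dim\ker\rho_n-h^0(-nD)=an-1\qquad(n\gg0).
\end{equation}
The first two terms are nonnegative.

If $a=0$, then \eqref{eq:last} forces $h^0(-nD)>0$. Since also $h^0(nD)>0$, the bundle $nD$ is trivial. Then $\ker\rho_n\subseteq H^1(\OO_Y)=0$, and \eqref{eq:last} reads $\beta_{r-1}(\OO)=g_{r-1}$.

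If $a>0$, then $D$ is semiample by (S2). It defines a map $Y\to\PP^1$ with connected fibers, and $S_{r-1}$ lies in fibers. For large divisible $n$, the class $nD$ is represented by $an$ general fibers. Hence $h^0(-nD)=0$ and $h^1(-nD)=an-1$. The section cutting out these fibers has no zeros on $S_{r-1}$. So $\beta_{r-1}(-nD)=\beta_{r-1}(\OO)$, and $\rho_n$ factors through $H^1(\OO_Y)=0$. Again \eqref{eq:last} reads $\beta_{r-1}(\OO)=g_{r-1}$.
\end{proof}

\subsection{Semiampleness and finite generation}

\begin{lemma}\label{lem:semiample}
All of $D^{(1)},\ldots,D^{(r)}$ are semiample.
\end{lemma}

\begin{proof}
The divisor $D^{(1)}$ is a multiple of $H$, and $D^{(r)}$ was just treated.

Let $2\le i\le r-1$, and suppose $\beta_i(\OO)=g_i$. By Lemma~\ref{lem:beta}(iii), $D^{(i)}$ is torsion on $W_i$, and hence on $W_{i-1}$. Taking $n$ divisible in Lemma~\ref{lem:interior} gives $\beta_{i-1}(\OO)=g_{i-1}$. Starting from Lemma~\ref{lem:boundary}, descending induction shows that $D^{(i)}$ is torsion on $W_i$ for all $2\le i\le r-1$.

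Fix such an $i$, and put $D=D^{(i)}$. Let $C$ be a null curve of $D$ that is not a component of $S_i$. By Lemma~\ref{lem:zariski}(iii), $C\ne E$. For $s_i<s<s_{i+1}$ we have
\[
D_s=D_{s_i}-(s-s_i)E-(N_s-N_{s_i}).
\]
By Lemma~\ref{lem:zariski}(ii), $N_s-N_{s_i}$ is effective with support $S_i$. Since $D_s\cdot C\ge0$, the curve $C$ is disjoint from $E\cup S_i$. Let $T$ be the union of all such curves. Near $T$ the bundle $D$ is a multiple of $H$. As $H$ is globally generated and has degree zero on $T$, the bundle $D$ is trivial on every divisor supported on $T$.

Let $W$ be the sum of $W_i$ and a thick divisor on $T$. Then $D$ is torsion on $W$. By (S1), both $nD-W$ and $nD-W-K$ are ample for $n\gg0$. The first fact puts the stable base locus of $D$ inside $W$. The second gives $H^1(nD-W)=0$. So for divisible $n$, a nowhere vanishing section of $nD|_W$ lifts to $Y$. Hence the stable base locus is empty.
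\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fg}]
For $1\le i\le r-1$, the subalgebra
\[
\bigoplus_{a,b\ge0}R_{au_i+bu_{i+1}}\cong\bigoplus_{a,b\ge0}H^0(aD^{(i)}+bD^{(i+1)})
\]
is finitely generated by (S3). So is the subalgebra $\bigoplus_{d\le0}R_{m,d}$, which is the polynomial ring in $\pi$ over the semigroup ring of $P$. Every homogeneous element of $R$ has a power in one of these subalgebras. Hence $R$ is integral over a finitely generated subalgebra. So $R$ is finitely generated, and so is $\HHH_P=R/\pi R$.
\end{proof}

\section{Cohen--Macaulayness and the proof of Theorem~\ref{thm:main}}\label{sec:CM}

Let $P$ be a rational polygon with $\HHH_P$ finitely generated. Let $\mm$ be the homogeneous maximal ideal of $R$. We first locate two local cohomology modules.

\begin{lemma}\label{lem:halfplane}
The module $H^2_\mm(R)$ lives in degrees $(m,d)$ with $m>0$, and $H^2_\mm(\Omega)$ lives in degrees with $m\ge0$.
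\end{lemma}

\begin{proof}
Let $U$ be $R$ or $\Omega$. By Theorem~\ref{thm:Miy}, $U$ is a reflexive module over a normal domain, so $H^1_\mm(U)=0$. Hence $H^1_\mm(U/\pi U)$ is the kernel of $\pi$ on $H^2_\mm(U)$, up to a shift in $d$. Every element of $H^2_\mm(U)$ is killed by a power of $\pi$, and $\pi$ preserves $m$. So it suffices to prove the two bounds for $H^1_\mm(I)$, with $I=\HHH_P$ and $I=\overline\HHH_P$ respectively.

We have $H^1_\mm(I)=I'/I$, where $I'$ consists of the elements of the fraction field of $\HHH_P$ that a power of $\mm$ multiplies into $I$. Since $\dim\HHH_P=3$, these elements lie in every localization at a height one prime. So they are integral over $\HHH_P$, and lie in $\CC[y_0,y_1,y_2]$. This gives $m\ge0$. An integral element with $m=0$ is integral over the part of $\HHH_P$ with $m=0$, which is $\CC$. It is therefore a constant, and already lies in $\HHH_P$.
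\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The implication (b)$\Rightarrow$(a) is Theorem~\ref{thm:Miy}. Assume (a). By Proposition~\ref{prop:fg} and Theorem~\ref{thm:Miy}, $R$ is a finitely generated normal domain of dimension $4$.

Let $J^i$ be the graded dual of $H^i_\mm(R)$. Then $J^4=\Omega$. Normality gives $J^0=J^1=0$, and it implies that $J^2$ has finite length. Resolving $R$ over a polynomial ring and applying local duality gives the identity of rational functions
\[
F(z^{-1})=\Hilb(J^2)-\Hilb(J^3)+\overline F(z).
\]
By \eqref{eq:recipF}, $J^2$ and $J^3$ have the same Hilbert series. In particular $J^3$ has finite length too.

The normalized dualizing complex of $R$ has cohomology $\Omega,J^3,J^2$ in degrees $-4,-3,-2$. Its local cohomology is concentrated in degree $0$. Since $J^2$ and $J^3$ have finite length, this gives a graded isomorphism $J^3\cong H^2_\mm(\Omega)$, as in Schenzel \cite{Sch}.

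By Lemma~\ref{lem:halfplane}, $J^3$ lives in degrees with $m\ge0$, while $J^2$ lives in degrees with $m<0$. Their Hilbert series agree, so both are zero. Hence $R$ and $\HHH_P=R/\pi R$ are Cohen--Macaulay.

The last sentence of the theorem follows from Lemma~\ref{lem:denominator} and Theorem~\ref{thm:Miy}.
\end{proof}

\section{Triangles and the proof of Theorem~\ref{thm:triangle}}\label{sec:triangles}

\subsection{Rationality}

We need the following theorem of Cutkosky and Srinivas \cite[Thm.~7]{CS}. In a connected commutative algebraic group over $\CC$, every infinite subset of a Zariski dense cyclic subgroup is Zariski dense.

Let $W$ be a projective curve, let $B$ be a line bundle on $W$, and let $D\in\Pic^0(W)$. Apply the theorem to the identity component of the closure of $\ZZ D$, and use semicontinuity on each component. It follows that
\begin{equation}\label{eq:periodic}
n\longmapsto h^1(W,B+nD)\quad\text{is eventually periodic.}
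\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:triangle}]
The converse follows from Corollary~\ref{cor:mu} and the inequality $\mu^2\ge\vol(P)$.

Assume $\mu^2>\vol(P)=H^2$. Let $Y_0$ be the blowup of $X_P$ at $e$. It has Picard number $2$ and only quotient singularities. Some effective class $mH-dE$ with $d>0$ has negative square, so $Y_0$ contains an irreducible curve $C\ne E$ with $C^2<0$. The curves $C$ and $E$ span the cone of curves. The nef cone is spanned by $H$ and a big class $D\in\ZZ^2$ with $D\cdot C=0$. Choose $\Theta\in\ZZ^2$ linearly equivalent to a multiple $kC$ with $k>0$.

Let $B=0$ or $B=K_{Y_0}$, and put $h(L)=h^0(Y_0,B+L)$. This is $\dim R_L$ or $\dim\Omega_L$. It suffices to show that $\sum g(L)z^L$ is rational, where
\[
g(L)=h(L)-h(L-\Theta)-h(L-E)+h(L-\Theta-E).
\]

If $(B+L-\Theta)\cdot C\le0$, then $B+L-jC$ has negative degree on $C$ for $0\le j<k$. Hence $h(L)=h(L-\Theta)$. Similarly $h(L)=h(L-E)$ when $(B+L)\cdot E<0$. So there is a constant $c$ such that $g(L)=0$ unless $L\cdot C\ge-c$ and $L\cdot E\ge-c$.

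When $L\cdot C$ and $L\cdot E$ are both large, Kawamata--Viehweg vanishing gives $h(L)=\chi(B+L)$, a quadratic polynomial in $L$. So $g$ is constant on a translate of the nef cone. The rest of its support lies on finitely many half-lines parallel to $H$ or $D$. It remains to see that $h$ is eventually quasi-polynomial on each such half-line.

Along $H$ this holds because $H$ is pulled back from an ample divisor on $X_P$. Along $D$, we compute $h$ on $Y$, with $B=0$ or $K$. Given $L$, choose an effective $W$ supported on the null curves of $D$, such that $B+L-W-K$ is positive on each of them. By (S1), $B+L+nD-W$ has no higher cohomology for $n\gg0$. Hence
\[
h(L+nD)=\chi(B+L+nD)+h^1(W,B+L+nD)\qquad(n\gg0),
\]
and \eqref{eq:periodic} finishes the proof.
\end{proof}

\subsection{Case study: a triangle of area $17$}\label{sec:17}

Let $T=\conv\{(0,0),(4,1),(3,5)\}$. After a reflection it satisfies the hypotheses of \cite[Thm.~1.2]{GK}. We check directly that it violates \eqref{eq:recip}, arguing with columns as in \cite[Rem.~2.5]{GK}.

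First we claim that no nonzero polynomial of degree less than $4m$ vanishes on $\ZZ^2\cap mT$. From the left, the columns of $mT$ have $\lfloor5i/3\rfloor-\lceil i/4\rceil+1$ points, for $0\le i\le3m$. From the right, they have $4i+\lfloor i/4\rfloor+1$ points, for $0\le i<m$. Letting $i$ run over all nonnegative integers and merging the two lists gives
\[
1,1,1,3,5,5,6,7,9,9,10,12,13,13,14,16,\ldots,
\]
where each later term exceeds the one $16$ places earlier by $17$. So for $k\ge4$, the $k$th shortest of the $4m+1$ columns has at least $k-1$ points.

Suppose a polynomial of degree less than $4m$ vanishes on all of them. Starting with the longest column, we can divide it successively by the equations of $4m-2$ columns. The quotient has degree at most $1$ and vanishes at $(0,0)$, $(1,1)$ and $(4m,m)$. These points are not collinear, so the claim follows.

By the claim, $\dim R_{m,d}=\#(\ZZ^2\cap mT)-\binom{d+1}2$ for $0\le d\le4m$. In particular $\dim R_{a,4a}=\binom a2+1$ for $a\ge0$.

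Next let $d=4m+b$ with $b>0$. Write a nonzero $f\in R_{m,d}$ as $(x_2-1)^kf'$ with $f'(x_1,1)\ne0$. Then $f'$ is supported on $\frac k{17}(12,3)+(m-\frac{4k}{17})T$. Comparing the order of $f'(x_1,1)$ at $1$ with the width of this triangle gives $d-k\le4m-\frac{16k}{17}$, that is, $k\ge17b$. Hence
\[
R_{m,d}=\big(x_1^{12}x_2^3(x_2-1)^{17}\big)^b\,R_{a,4a},\qquad a=m-4b.
\]
Summing over $d<4m$ and over $d\ge4m$, with $u=tq^4$ and $w=t^4q^{17}$, we get
\[
\Es_T(t,q)=\frac{t(1+2q+3q^2+4q^3)+tu(3+2q+q^2)}{(1-t)(1-u)^2}+\frac{1-u+u^2+u^3+2u^5}{(1-u)^2(1-w)}.
\]

The coefficient of $t^4$ in $-q^{-2}\Es_T(t^{-1},q^{-1})$ is $\sum_{d=0}^{14}(d+1)q^d+11q^{15}$, which has degree $15$. However,
\[
x_1^{11}x_2^3(x_1x_2-1)(x_2-1)^{15}
\]
is supported on $\inte(4T)$ and has order $16$. So $t^4q^{16}$ occurs in $\iEs_T$, and \eqref{eq:recip} fails.

\section{A hexagon and a pyramid: proof of Theorem~\ref{thm:pyramid}}\label{sec:pyramid}

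\subsection{The hexagon}

Put $U_j=V_{\ZZ^2\cap jQ}$ and $\Delta=y_1y_2(y_1-y_2)$.

\begin{lemma}\label{lem:hexagon}
Let $j,d\geq0$, and put $n=2j$, $c=\lceil2j/3\rceil$ and $k=\max(0,c+d-n)$. If $d\le\min(n,\,2n-3c)$, then $(U_j)_d=\Delta^k\,\CC[y_1,y_2]_{d-3k}$. Otherwise $(U_j)_d=0$.
\end{lemma}

\begin{proof}
Polynomials supported on $jQ$ are plane curves of degree $n$ with multiplicity at least $c$ at the three coordinate points. Blowing up these points and $e$ gives the quintic del Pezzo surface. Let $\ell$ be the class of a line, and let $E_1,E_2,E_3,E$ be the exceptional curves. Then $(U_j)_d$ is the image of $H^0(L)\to H^0(E,L)$, where $L=n\ell-c\sum E_i-dE$.

The nef classes $\ell-E$ and $2\ell-\sum E_i-E$ have degrees $n-d$ and $2n-3c-d$ on $L$. If either number is negative, $L$ has no sections.

Suppose both are nonnegative. The three disjoint $(-1)$-curves $C_i=\ell-E_i-E$ have $L\cdot C_i=n-c-d$. So $k\sum C_i$ is fixed in $|L|$, and it contributes the factor $\Delta^k$. The remainder $L'=L-k\sum C_i$ has degrees
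\[
n-c-d+k,\qquad c-k,\qquad n-2c-k,\qquad d-3k
\]
on $C_i$, $E_i$, $\ell-E_i-E_{i'}$ and $E$ respectively. If $k=0$, these are nonnegative because $n\ge2c$. If $k>0$, they are $0$, $n-d$, $2n-3c-d$, and the sum of the last two. So $L'$ is nonnegative on all ten $(-1)$-curves, and is nef. Since $-K-E$ is nef and big, $H^1(L'-E)=0$. Hence $H^0(L')$ surjects onto $H^0(E,L')$.
\end{proof}

Let $B=\HHH_{3Q}$. By the lemma, $B_{m,d}$ consists of the forms of degree $d$ divisible by $\Delta^{\max(0,d-4m)}$ when $d\le6m$, and it is zero when $d>6m$. So the three-dimensional domain $B$ is generated by its part with $m=1$. The ideal $\mathfrak a=\bigoplus_{d<6m}B_{m,d}$ has quotient $\CC[y_0\Delta^2]$, so it has height $2$.

For $j=3m+2$ we have $n=6m+4$ and $c=2m+2$. The lemma therefore gives
\begin{equation}\label{eq:hole}
\Delta\notin U_2,\qquad\text{but}\qquad \Delta\cdot(U_{3m})_d\subseteq U_{3m+2}\quad\text{for }d<6m.
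\end{equation}

\subsection{The pyramid}

\begin{lemma}\label{lem:nested}
Let $Z_0\supseteq Z_1\supseteq\cdots\supseteq Z_h$ be finite subsets of $\ZZ^n$, and let $Z=\bigsqcup_k Z_k\times\{k\}$. Then $V_Z=\bigoplus_k y_{n+1}^k\,V_{Z_k}$.
\end{lemma}

\begin{proof}
If $f$ is supported on $Z_k$, then $(x_{n+1}-1)^kf$ is supported on $Z$. This gives one inclusion, and both sides have dimension $\#Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pyramid}]
A Cohen--Macaulay domain is the intersection of its localizations at height one primes. So it contains every fraction that some ideal of height at least $2$ multiplies into it.

The algebra $\HHH_Q$ is integral over its third Veronese subalgebra, which is a copy of $B$. Hence $\HHH_Q$ is finite over $B$, and $\mathfrak a\HHH_Q$ has height $2$. By \eqref{eq:hole}, this ideal multiplies $y_0^2\Delta$ into $\HHH_Q$, although $y_0^2\Delta\notin\HHH_Q$. So $\HHH_Q$ is not Cohen--Macaulay.

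The slice of $mP$ at height $k$ is $(3m-k)Q+k(1,1)$. These slices are nested, because $(1,1)\in Q$. Harmonic spaces are unchanged by translation, so Lemma~\ref{lem:nested} gives
\[
\HHH_P=\bigoplus_{0\le k\le3m}y_0^m\,y_3^k\,U_{3m-k}.
\]
The cube of an element of any summand lies in $B[y_0y_3^3]$. Hence $\HHH_P$ is finite over this ring, and $\mathfrak a\HHH_P$ has height $2$. By \eqref{eq:hole}, this ideal multiplies $y_0y_3\Delta\notin\HHH_P$ into $\HHH_P$. So $\HHH_P$ is not Cohen--Macaulay.

Finally, take a pyramid of height one over a lattice polytope, with apex above a vertex. By Lemma~\ref{lem:nested}, this adjoins one polynomial variable to the harmonic algebra. Repeating gives examples in all higher dimensions.
\end{proof}

\subsection{Remaining questions}

Theorem~\ref{thm:triangle} reduces rationality for triangles of nonsquare area to the existence of a negative curve. It does not say which triangles have one. We also could not answer the following two questions.

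\begin{question}
Does Theorem~\ref{thm:main} hold for polytopes of dimension at least $3$?
\end{question}

Our proof uses dimension two in both halves. Section~\ref{sec:fg} needs Zariski decompositions, and Section~\ref{sec:CM} needs that only two local cohomology modules can intervene.

\begin{question}
If $P$ is a lattice polygon and $\HHH_P$ is finitely generated, must $\HHH_P$ be Cohen--Macaulay?
\end{question}

By Theorem~\ref{thm:pyramid}, the answer is no for rational polygons and for lattice $3$-polytopes.

\end{document}
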